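\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exit manifolds for lattice differential equations\\ with arbitrary summable coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spectrally stable fronts and pulses of a lattice differential equation which move apart with distinct speeds. Hoffman and Wright proved that a pair of such waves is asymptotically stable when the coupling and the profiles decay exponentially. We remove all decay rates from the hypotheses. For any summable coupling and any finite number of waves, there is a forward invariant manifold of separating solutions which attracts exponentially with asymptotic phase, and on which the flow is conjugate to free motion. The waves deviate from free motion by a drift which is the same for all solutions. There is no drift if the coupling has a finite first moment. For coupling through convolutions we compute the drift to first order, and the formula is asymptotically exact if the tail of the kernel is square integrable. Examples show that both thresholds are sharp. No comparison principle is assumed.
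\end{abstract}

\section{Introduction}
\subsection{The equation, assumptions and main results}

When stable traveling waves move away from one another, one expects them to persist and eventually to ignore each other. We show that the first expectation is correct for every summable coupling, and that the second can fail. The equation is
\begin{equation}\label{lde}
\dot X=F(X),\qquad X\in\X:=\ell^\infty(\Z,\R^q).
\end{equation}
We write $\|\cdot\|$ for the norm of $\X$, $\Phi_t$ for the flow, and $(SX)_j=X_{j-1}$ for the shift. Finite-dimensional spaces carry the maximum norm, and points of $\R^q$ are identified with constant sequences.

\medskip\noindent{\bf Standing Assumptions}
\begin{itemize}
\item {\bf (H0)} (summable coupling) $F$ is $C^1$, commutes with $S$, and $(DF(X)Y)_j=\sum_kDF(X)_{jk}Y_k$. On each bounded subset of $\X$ the blocks $DF(X)_{jk}$ are continuous under sitewise convergence of $X$, and $|DF(X)_{jk}|\le\kappa_{j-k}$ for some even $\kappa\in\ell^1(\Z)$.

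\item {\bf (H1)} (waves) There are $N\ge2$ speeds $c_1<\dots<c_N$ and nonconstant profiles $\phi_i$ with limits $\phi_i(-\infty)=\omega_{i-1}$ and $\phi_i(+\infty)=\omega_i$ such that, with $p_i(s):=\phi_i(\cdot-s)\in\X$, each $p_i(c_it)$ solves \eqref{lde}.

\item {\bf (H2)} (spectral stability in $\X$) There is $\lambda>0$ with the following property. If $c_i\ne0$, then $1$ is an algebraically simple eigenvalue of $A_i:=S^{-\sgn c_i}D\Phi_{1/|c_i|}(p_i(0))$, meaning that its spectral projection has rank one, and the rest of the spectrum lies in $\{|z|\le e^{-\lambda/|c_i|}\}$. If $c_i=0$, the spectrum of $DF(p_i(0))$ lies in $\{\operatorname{Re}z\le-\lambda\}$.
\end{itemize}
A wave with $c_i=0$ is called \emph{pinned}. We keep it at position $s=0$, and extend its profile from $\Z$ to $\R$ by linear interpolation.

The main example of (H0) is
\begin{equation}\label{conv}
F(X)_j=g\big((KX)_j\big),\qquad (KX)_j=\sum_kK_kX_{j+k},\qquad \sum_k|K_k|<\infty,
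\end{equation}
where the $K_k$ are $q'\times q$ matrices and $g\in C^{1,1}_{loc}(\R^{q'},\R^q)$.

\begin{remark}
Hoffman and Wright \cite{HW} treat \eqref{conv} with $N=2$, nonzero speeds, and exponential decay of the kernel and of the facing tails of the profiles. They impose spectral stability in exponentially weighted spaces. Their hypotheses imply ours; see Proposition \ref{weighted}.
\end{remark}

Positions range over $\Xi:=\{\xi\in\R^N:\xi_i=0\text{ if }c_i=0\}$, which contains $c=(c_1,\dots,c_N)$. Put
\[
P(\xi):=\omega_0+\sum_{i=1}^N\big(p_i(\xi_i)-\omega_{i-1}\big),\qquad d(\xi):=\min_i(\xi_{i+1}-\xi_i),\qquad \nu:=\min_i(c_{i+1}-c_i),
\]
and let $U(\delta,L):=\{P(\xi)+w:\xi\in\Xi,\ d(\xi)>L,\ \|w\|<\delta\}$. Our main result is the following.

\begin{theorem}\label{main}
Assume (H0)--(H2) and let $0<a<\lambda$. There exist $\delta,L,C>0$, an open forward invariant set $\U\supset U(\delta,L)$, an open set $\Omega\subset\Xi$ with $\Omega+ct\subset\Omega$ for $t\ge0$, $C^1$ maps $\Theta:\U\to\Omega$ and $W:\Omega\to\U$ with $\Theta\circ W=\mathrm{id}$, and a function $\rho:[0,\infty)\to\Xi$ with $\rho(t)=o(t)$, such that for all $X,Y\in\U$, $\theta\in\Omega$ and $t\ge0$:
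\begin{enumerate}
\item[(i)] $\Theta(\Phi_tX)=\Theta(X)+ct$ and $\Phi_tW(\theta)=W(\theta+ct)$;
\item[(ii)] $\|\Phi_tX-\Phi_tY\|\le C\|X-Y\|$ and
\[
\|\Phi_tX-\Phi_tY\|\le C|\Theta(X)-\Theta(Y)|+Ce^{-at}\|X-Y\|;
\]
\item[(iii)] $\big\|\Phi_tX-P\big(\Theta(X)+ct+\rho(t)\big)\big\|\to0$ as $t\to\infty$.
\end{enumerate}
If the sequences in (H0) satisfy $\sum_k|k|\kappa_k<\infty$, one can take $\rho=0$.
\end{theorem}

The \emph{drift} $\rho$ does not depend on $X$. The exit manifold of \cite{HW} consists of superpositions and is not invariant. Taking $Y=W(\Theta(X))$ in (ii), we obtain an invariant one, which attracts exponentially however slowly the coupling decays.

\begin{corollary}
The set $\mathcal M_{exit}:=W(\Omega)$ is a forward invariant $C^1$ submanifold of $\X$, with one dimension for each moving wave. For all $X\in\U$ and $t\ge0$,
\[
\|\Phi_tX-W(\Theta(X)+ct)\|\le Ce^{-at}\|X-W(\Theta(X))\|.
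\]
\end{corollary}

For \eqref{conv} we can compute the drift. If $c_i\ne0$, let $\psi_i$ be the adjoint solution determined by
\begin{equation}\label{adj}
c_i\psi_i'(s)=-\psi_i(s)DF(p_i(s)),\qquad\psi_i(s+1)=\psi_i(s)S^{-1},\qquad\psi_i(s)p_i'(s)=1.
\end{equation}
Each $\psi_i(s)$ is a summable sequence of row vectors (Section \ref{decomp}). For a pinned wave we use the conventions $\psi_i=0$ and $p_i'=0$. Define
\[
\tau(x):=\sum_{|k|>x}|K_k|,\qquad
H(y):=\begin{cases}\sum_{k>y}K_k,&y>0,\\-\sum_{k<y}K_k,&y<0,\end{cases}\qquad
\mu_i:=\int_0^1\sum_j\psi_i(s)_j\,Dg\big((Kp_i(s))_j\big)\,ds,
\]
\begin{equation}\label{rho0}
\rho^0_i(t):=\mu_i\sum_{l\ne i}\Big(\int_0^tH\big((c_l-c_i)s\big)\,ds\Big)(\omega_l-\omega_{l-1}).
\end{equation}

\begin{theorem}\label{drift}
Assume \eqref{conv}, (H1) and (H2).
\begin{enumerate}
\item[(a)] One has $|\rho(t)-\rho^0(t)|\le C\big(1+\int_0^t\tau(x)^2dx\big)$. If $\tau\in L^2(0,\infty)$, one can take $\rho=\rho^0$.
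\item[(b)] If all the waves are pulses, that is $\omega_0=\dots=\omega_N$, one can take $\rho=0$.
\item[(c)] Suppose $|K_k|\le Ce^{-b|k|}$, and $|\phi_i(x)-\omega_i|+|\phi_{i+1}(-x)-\omega_i|\le Ce^{-bx}$ for $x\ge0$ and $1\le i<N$. Let $0<\beta<b$ and $0<a<\min\{\lambda,\beta\nu\}$. There are $\delta,L,C>0$ such that, if $d(\zeta)>L$ and $\|X-P(\zeta)\|<\delta$, then for some $\zeta_*\in\Xi$ and all $t\ge0$,
\[
|\zeta_*-\zeta|+e^{at}\|\Phi_tX-P(\zeta_*+ct)\|\le C\big(\|X-P(\zeta)\|+e^{-\beta d(\zeta)}\big).
\]
\end{enumerate}
\end{theorem}

Part (c) contains the main theorem of \cite{HW}. The bound there involves the square root of the initial error, and the proof gives the rate $\frac14\min\{\lambda,b\nu\}$. Proposition \ref{sharp} shows that the first moment condition and the error term in (a) are sharp. When $\tau\notin L^2$ and fronts are present, we determine $\rho$ explicitly only up to that error term.

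\begin{remark}
The closest earlier result is \cite{HW}, which builds on the single-wave theory of Chow, Mallet-Paret and Shen \cite{CMS}. For reaction-diffusion PDE with exponentially localized waves, diverging scalar fronts go back to \cite{FM}; separating waves in systems, including arbitrary finite numbers of them, are studied in \cite{W,BST,Selle,LS}; and \cite{SW} constructs an invariant manifold with asymptotic phase for approaching pulses. A linear theory for an unstable intermediate state is in \cite{GH}. Long-range interaction of standing layers in scalar fractional equations has been analyzed by comparison methods, see \cite{GM,HP}. Formula \eqref{rho0} is analogous to Dollard's modification of free motion in long-range scattering \cite{D}.

Waves of equal speed belong to a different theory \cite{Ei,ZM} and are not treated here. If $N=2$ and $c_1=c_2\neq0$, shift-periodicity shows that a solution can converge to $P(\theta+ct)$ only if this superposition is itself an exact solution.
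\end{remark}

Section \ref{strategy} describes the method and Section \ref{examples} gives examples. Section \ref{decomp} introduces coordinates, and Section \ref{estimates} contains the main estimates. Theorems \ref{main} and \ref{drift} are proved in Sections \ref{proofmain} and \ref{proofdrift}, and the statements about examples in Section \ref{proofex}.

\subsection{General strategy}\label{strategy}

The norm of a matrix on $\ell^\infty$ is a supremum over rows. Over a fixed time interval, each row of the linearized flow at a superposition is close to the same row for the nearest single wave. This gives orbital stability without weights.

The difficulty is the phase. The interaction need not be integrable in time. On a lattice it also depends periodically on each position, so differentiating with respect to the positions does not improve its decay. A direct estimate therefore does not show that nearby solutions stay close.

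We use instead the exact solution $\dot X$ of the linearized equation, and split it into one piece for each wave. The idea of such a splitting comes from the enlarged systems of \cite{BST,SW,W,HW}. Here it is applied to $\dot X$, and we show that each piece solves the linearized equation up to an error which is a summable function of the distances between the waves. These distances grow linearly, so the errors are summable in time. It follows that the \emph{derivative} of the positions with respect to the initial data converges, although the positions themselves may drift without bound. Integrating this derivative gives $\Theta$.

\subsection{Examples}\label{examples}

Besides \eqref{conv}, hypothesis (H0) allows pair interactions $\sum_kJ_kh(X_j,X_{j+k})$ with $J\in\ell^1$ and $h\in C^1$, as in lattice neural fields. Every system covered by \cite{HW} is also covered here. To see this, let $\X_b$ be the space with norm $\sup_j(1+e^{bj})|X_j|$. The linear operators in \cite{HW} are understood to commute with $S$ and to be bounded on $\X$ and $\X_{\pm b}$. Such an operator $K$ satisfies $|(KX)_0|\le Ce^{-bR}\|X\|$ whenever $X$ vanishes on $(-R,R)$, so it is a convolution with kernel $O(e^{-b|k|})$. It remains to compare the spectral hypotheses.

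\begin{proposition}\label{weighted}
Assume \eqref{conv} and (H1), with $N=2$, $c_1c_2\ne0$, $\omega_1=0$ and $K$ bounded on $\X_{\pm b}$. Suppose that $\phi_1(x)$, $\phi_2(-x)$ and their derivatives are $O(e^{-bx})$ as $x\to\infty$. If the condition in (H2) holds for $A_1$ on $\X_b$ and for $A_2$ on $\X_{-b}$, then it holds on $\X$ with the same $\lambda$.
\end{proposition}

If $K_k=K^\pm k^{-2}+O(|k|^{-2-\eps})$ as $k\to\pm\infty$, Theorem \ref{drift}(a) gives the logarithmic drift
\[
\rho_i(t)=\log(1+t)\sum_{l\ne i}\frac{\mu_iK^{\sgn(l-i)}(\omega_l-\omega_{l-1})}{c_l-c_i}.
\]
To test sharpness, let $f(u)=u(1-u)(u-\alpha)$ with $0<\alpha<\frac12$, and consider
\begin{equation}\label{nag}
\dot u_j=\sum_{k\ne0}J_k(u_{j+k}-u_j)+f(u_j),\qquad J_k=J_{-k}\ge0,\quad J\in\ell^1.
\end{equation}

\begin{proposition}\label{sharp}
There is $J_*=J_*(\alpha)>0$ such that, whenever $J_1\ge J_*$, equation \eqref{nag} has a decreasing front $\phi$ from $1$ to $0$, with speed $c_*>0$, which satisfies (H2).
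\begin{enumerate}
\item[(a)] Take $\phi_1(x)=\phi(-x)$ and $\phi_2=\phi$. There is a solution converging to some $P(\theta+ct)$ if and only if $\sum_k|k|J_k<\infty$. If this sum diverges, then for a constant $\mu>0$,
\[
\rho_2(t)\sim-\rho_1(t)\sim-\frac{\mu}{2c_*}\sum_{k>0}J_k\min\{k,2c_*t\}.
\]
\item[(b)] Let $0<s\le\frac12$, let $\Delta$ be the nearest-neighbor Laplacian, and let $\phi$ be the front of $\dot u=J_*\Delta u+f(u)$. For the system
\[
\dot u=J_*\Delta u+f(u),\qquad
\dot v_j=2\big(J_*\Delta v+f(v)\big)_j+v_j(1-v_j)\Big(\sum_{k\ne0}\frac{u_{j+k}}{|k|^{1+s}}\Big)^2,
\]
the waves $\phi_1=(\phi,1)$ and $\phi_2=(0,\phi)$ satisfy (H1) and (H2). The function $\rho^0$ is bounded, whereas $\rho_2(t)\asymp\int_0^t\tau^2\to\infty$.
\end{enumerate}
\end{proposition}

\section{Decomposition into stable and center directions}\label{decomp}

Let $\B\subset\X$ be a closed ball about $0$ containing the unit neighborhoods of all $P(\xi)$ and $p_i(s)$. We precompose $F$ with a smooth, bounded, componentwise cutoff which is the identity on $\B$. Then one sequence $\kappa$ serves in (H0) on all of $\X$, and the flow is global. The solutions described in the theorems will stay in $\B$, so they are unaffected. Fix $a<a_1<\lambda$. Absolute values of sequences, and inequalities between them, are understood sitewise. For a matrix $B$ put $|B|_j:=\sum_k|B_{jk}|$, so that $\|B\|\le\sup_j|B|_j\le q\|B\|$.

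\subsection{Envelopes}

For $R>0$ set
\[
M(R):=1+\sum_k\kappa_k\min\{|k|,R\},\qquad m(R):=M(R)/R.
\]
Then $M$ is nondecreasing and $m$ decreases to zero. In particular
\begin{equation}\label{slow}
m(R')\le m(R)\le(R'/R)\,m(R')\qquad(R\le R').
\end{equation}
An \emph{envelope} is a nonnegative $E\in\ell^1(\Z)$ such that
\[
[E]:=\sup_{R>0}M(R)^{-1}\sum_kE_k\min\{|k|,R\}<\infty .
\]
Its tail satisfies $\sum_{|k|\ge R}E_k\le[E]m(R)$. The sequence $\kappa$ is an envelope. Subadditivity of $\min\{|k|,R\}$ gives
\begin{equation}\label{alg}
[E*E']\le[E]\|E'\|_1+\|E\|_1[E'],\qquad[E^{*l}]\le l\|E\|_1^{l-1}[E].
\end{equation}
We put $E(x):=E_{\lceil x\rceil}$ for real $x$. The letters $E,E'$ denote envelopes which, like the constants $C$, may change from line to line. For example, \eqref{alg} implies
\begin{equation}\label{corr}
\sum_jE(j-s)E(j-s')\le E'(s-s').
\end{equation}

\begin{lemma}\label{local}
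Given $T>0$, there is an even envelope $G$ such that, for $0\le t\le T$, $D\Phi_t(X)$ is a matrix with $|D\Phi_t(X)_{jk}|\le G_{j-k}$. For each $\eps>0$ there are $\eta,R>0$ such that
\[
|D\Phi_T(X)-D\Phi_T(Y)|_j\le\eps
\]
whenever $X,Y\in\B$ and $|X-Y|\le\eta$ on $[j-R,j+R]$.
\end{lemma}

\begin{proof}
The series of iterated integrals which solves the variational equation is dominated entrywise by $G=\sum_lT^l\kappa^{*l}/l!$. This is an envelope by \eqref{alg}. It follows that $|\Phi_tX-\Phi_tY|\le G*|X-Y|$, so $\Phi_t$ preserves bounded sitewise convergence. By (H0) and dominated convergence in the same series, row $0$ of $D\Phi_T(X)$ is an $\ell^1$-valued continuous function of $X\in\B$ in the sitewise topology. In that topology $\B$ is compact, so the function is uniformly continuous. This is the claim for $j=0$, and shifting gives it for all $j$.
\end{proof}

\begin{lemma}\label{iter}
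Let $Q$ be an envelope with $\|Q\|_1\le\frac12$. Let $x_n\in\R$ satisfy $|x_{n+1}-x_n|\le R$, and let $Y^n$ be bounded nonnegative sequences with
\[
Y^{n+1}\le Q*Y^n+C\one_{[x_n-R,x_n+R]}\qquad(n\ge0).
\]
Then $Y^n\le2^{-n}\|Y^0\|+E(\cdot-x_n)$, for an envelope $E$ depending only on $Q,R,C$. If $Y^0\le E^0(\cdot-x_0)$ for an envelope $E^0$, the first term can be omitted, with $E$ depending also on $E^0$.
\end{lemma}

\begin{proof}
Let $I_l$ be the indicator of $\{|k|\le(l+2)R+1\}$. Iteration gives $Y^n\le Q^{*n}*Y^0+E(\cdot-x_n)$ with $E=C\sum_{l\ge0}Q^{*l}*I_l$. For the last assertion, add $\sum_lQ^{*l}*I_l*E^0$ to $E$. Both series are envelopes by \eqref{alg}, since $\|I_l\|_1$ and $[I_l]$ grow polynomially.
\end{proof}

\subsection{A single wave}

We start with the Floquet decomposition, as in \cite{CMS}. Let $c_i\ne0$. Then $p_i$ is $C^2$ with bounded derivatives, $p_i(s+1)=Sp_i(s)$, and $A_ip_i'(0)=p_i'(0)\ne0$. By (H2), the powers $A_i^n$ converge in norm to a projection $p_i'(0)\psi_i(0)$. The functional $\psi_i(0)$ is a multiple of a norm limit of rows of $A_i^n$, so it belongs to $\ell^1$. Transporting it by the adjoint equation gives \eqref{adj}, with $\psi_i$ and $\psi_i'$ bounded in $\ell^1$. The spectral radius formula and shift-periodicity give
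\begin{equation}\label{floq}
\big|D\Phi_t(p_i(s))-p_i'(s+c_it)\psi_i(s)\big|_j\le C_0e^{-a_1t}\qquad(t\ge0,\ s\in\R,\ j\in\Z).
\end{equation}
With our conventions this also holds for a pinned wave, at $s=0$.

By (H0), the quantity $-c_i\phi_i'(j-s)=F(p_i(s))_j$ converges to $F(\omega_{i-1})_0$ or $F(\omega_i)_0$ as $j-s\to\mp\infty$. These limits vanish because $\phi_i$ is bounded. Thus every $\omega_i$ is an equilibrium, and $p_i'(s)_j\to0$ as $|j|\to\infty$. Letting $j\to\pm\infty$ in \eqref{floq} and using Lemma \ref{local}, we obtain
\begin{equation}\label{end}
|D\Phi_t(\omega_i)|_0\le C_0e^{-a_1t}\qquad(0\le i\le N).
\end{equation}

\begin{lemma}\label{quiet}
For every sufficiently large $T$ there are $\eta,R>0$ and an even envelope $Q$ with $\|Q\|_1\le\frac12$ such that the following holds. Call a site $j$ \emph{quiet} for $X\in\B$ if $|X-\omega_i|\le\eta$ on $[j-R,j+R]$ for some $i$. If $j$ or $k$ is quiet for $X$, then $|D\Phi_T(X)_{jk}|\le Q_{j-k}$.
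\end{lemma}

\begin{proof}
Put $\Gamma_k=\sum_i(|D\Phi_T(\omega_i)_{0,k}|+|D\Phi_T(\omega_i)_{0,-k}|)$. By \eqref{end}, $\|\Gamma\|_1\le\frac14$ for large $T$. Choose an integer $R_1$ with $\sum_{|k|>R_1}G_k\le\frac18$, and put $\eps=1/(16R_1+8)$. Define $Q_k=\Gamma_k+\eps$ for $|k|\le R_1$, and $Q_k=G_k$ otherwise. Take $\eta,R$ from Lemma \ref{local}, and increase $R$ by $R_1$. For $|j-k|\le R_1$ the bound follows by comparing $X$ with $\omega_i$. For $|j-k|>R_1$ it holds for every $X$.
\end{proof}

The next lemma replaces the localization hypothesis of \cite{HW}.

\begin{lemma}\label{decay}
There is an envelope $E$ such that $|\phi_i'(x)|\le E(x)$ and $|\psi_i(s)_j|\le E(j-s)$. In particular, $\phi_i(x)$ approaches its limits at rate $O(m(|x|))$. If $\phi_i$ is a pulse, then also $|\phi_i(x)-\omega_i|\le E(x)$.
\end{lemma}

\begin{proof}
Take $T$ as in Lemma \ref{quiet}. All sites far enough from $s$ are quiet for $p_i(s)$. Suppose $c_i\ne0$. We have
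\[
p_i'(s+c_iT)=D\Phi_T(p_i(s))p_i'(s),\qquad\psi_i(s)=\psi_i(s+c_iT)D\Phi_T(p_i(s)).
\]
Hence Lemma \ref{iter} applies to $Y^n=|p_i'(x_n)|$ with $x_n=s+c_i(n-n_0)T$, and to $Y^n=|\psi_i(x_n)|$ with $x_n=s-c_i(n-n_0)T$. Take $n=n_0\to\infty$. For a pulse, argue in the same way from
\[
p_i(s+c_iT)-\omega_i=\int_0^1D\Phi_T\big(\omega_i+\sigma(p_i(s)-\omega_i)\big)\,d\sigma\;(p_i(s)-\omega_i).
\]
For a pinned wave, apply the argument to $Y=Sp_i(0)-p_i(0)$, which satisfies $Y=\int_0^1D\Phi_T(p_i(0)+\sigma Y)\,d\sigma\,Y$. This bounds the slopes of the interpolated profile.
\end{proof}

\subsection{Coordinates}

Write $P'(\xi)\zeta=\sum_i\zeta_ip_i'(\xi_i)$, and define $\Psi(\xi):\X\to\Xi$ by $(\Psi(\xi)Y)_i=\psi_i(\xi_i)Y$. The maps $P'$ and $\Psi$ are bounded and have bounded derivatives. By Lemma \ref{decay} and \eqref{corr},
\begin{equation}\label{biorth}
\Psi(\xi)P'(\xi)=I+O\big(m(d(\xi))\big).
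\end{equation}

\begin{lemma}\label{coord}
There are $\delta_*,L_*,C_1>0$ and a $C^1$ map $\pi:U(\delta_*,L_*)\to\Xi$ with the following properties. If $d(\zeta)>L_*$ and $\|X-P(\zeta)\|<\delta_*$, then $\xi=\pi(X)$ and $w=X-P(\xi)$ satisfy
\[
\Psi(\xi)w=0,\qquad|\xi-\zeta|+\|w\|\le C_1\|X-P(\zeta)\|,\qquad D\pi(X)=\Psi(\xi)+O\big(\|w\|+m(d(\xi))\big).
\]
\end{lemma}

\begin{proof}
By \eqref{biorth}, the $\xi$-derivative of $\Psi(\xi)(X-P(\xi))$ is $-I+O(\|X-P(\xi)\|+m(d(\xi)))$. For a small fixed $r_0$, and then small $\delta_*$ and large $L_*$, the contraction principle gives a unique zero in $|\xi-\zeta|\le2r_0$. It satisfies $|\xi-\zeta|\le C\|X-P(\zeta)\|\le r_0$. The implicit function theorem gives the remaining assertions, provided that this zero does not depend on $\zeta$.

For that it suffices to show that $\zeta^n-\tilde\zeta^n\to0$ whenever $d(\zeta^n),d(\tilde\zeta^n)\to\infty$ and $\|P(\zeta^n)-P(\tilde\zeta^n)\|\to0$. We pass to subsequences freely. The translates $S^{-\lfloor\zeta_i^n\rfloor}P(\zeta^n)$ converge sitewise to some $p_i(s_i)$. This sequence is not constant, since otherwise it would be the equilibrium $\omega_i$. The same translates of $P(\tilde\zeta^n)$ have the same limit, so $\tilde\zeta^n_{l(i)}-\zeta^n_i$ has a finite limit $\sigma_i$ for some $l(i)$. The map $i\mapsto l(i)$ is strictly increasing, hence the identity. Thus $p_i(s_i+\sigma_i)=p_i(s_i)$. If $\sigma_i\ne0$, uniqueness for \eqref{lde} makes $\phi_i$ periodic, which contradicts (H1).
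\end{proof}

\section{Estimates along separating solutions}\label{estimates}

Put $C_2:=1+2\sup\|\Psi\|\,(2+\sup\|P'\|)$. From now on $T$ is fixed so large that Lemma \ref{quiet} applies, $\nu T\ge2$, and
\begin{equation}\label{T}
2C_0\max\{C_1,C_2\}e^{-a_1T}\le\vartheta:=\tfrac14e^{-aT}.
\end{equation}
The residual of a superposition is
\[
r(\xi):=F(P(\xi))-\sum_iF(p_i(\xi_i))=F(P(\xi))-P'(\xi)c .
\]

\begin{proposition}\label{resid}
(a) For $d(\xi)\ge1$ we have $\|r(\xi)\|\le\bar r(d(\xi))$, where $\bar r$ is nonincreasing and $\bar r\le Cm$. If $\sum|k|\kappa_k<\infty$, then $\bar r$ is integrable.

(b) If $d(\zeta)$ is large, $\|X-P(\zeta)\|$ is small and $\Psi(\zeta)y=0$, then $\|D\Phi_T(X)y\|\le2C_0e^{-a_1T}\|y\|$.
\end{proposition}

\begin{proof}
Fix $j$, let $\xi_i$ be a position nearest to $j$, and write $d=d(\xi)$. Then $P(\xi)=p_i(\xi_i)+\sum_{l\ne i}\tilde p_l$, where $\tilde p_l=p_l(\xi_l)-\omega_l$ for $l<i$ and $\tilde p_l=p_l(\xi_l)-\omega_{l-1}$ for $l>i$. On $[j-d/4,j+d/4]$, Lemma \ref{decay} gives $|\tilde p_l|\le\int_{|x|\ge d/4}E$. Since the $\omega_l$ are equilibria,
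\[
|r(\xi)_j|\le2\sum_{l\ne i}(\kappa*|\tilde p_l|)_j\le C\sum_{|k|\ge d/4}\kappa_k+C\int_{|x|\ge d/4}E=:\bar r(d).
\]
If $\kappa$ has a finite first moment, then so does every envelope. This proves (a).

For (b), use the same decomposition with $\xi=\zeta$. By Lemma \ref{local}, $|D\Phi_T(X)-D\Phi_T(p_i(\zeta_i))|_j\le C_0e^{-a_1T}$. Now apply \eqref{floq} and $\psi_i(\zeta_i)y=0$.
\end{proof}

In the rest of this section $X\in U(\delta,L)$, and
\[
\eta_n:=2^{-n}\delta+m(L+n).
\]
We assume that $\eta_0$ is sufficiently small. Constants and envelopes do not depend on $X$, $\delta$, $L$ or $n$. Write $\xi(t)=\pi(\Phi_tX)$ and $w(t)=\Phi_tX-P(\xi(t))$, and let $X^n,\xi^n,w^n$ be the values of $\Phi_tX,\xi,w$ at $t=nT$. Put $r_n:=\int_0^T\|r(\xi^n+cs)\|\,ds$.

\begin{proposition}\label{orbit}
The solution stays in $U(\delta_*,L_*)$ for $t\geq0$. For $n\ge0$ and $0\le s\le T$,
\begin{align}
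\|w^{n+1}\|+|\xi^{n+1}-\xi^n-cT|&\le\vartheta\|w^n\|+Cr_n,\label{step}\\
\|w(nT+s)\|+|\xi(nT+s)-\xi^n-cs|&\le C(\|w^n\|+r_n).\label{between}
\end{align}
Each gap $\xi^n_{i+1}-\xi^n_i$ grows by at least $\nu T-C\eta_0\ge1$ in each step. For $nT\le t\le(n+1)T$,
\begin{equation}\label{small}
d(\xi(t))\ge L-2+n,\qquad\|w(t)\|+|\dot\xi(t)-c|\le C\eta_n .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\|w^n\|$ is small and $d(\xi^n)$ is large. Gronwall's inequality gives
\[
\|\Phi_sP(\xi^n)-P(\xi^n+cs)\|\le Cr_n,\qquad\|\Phi_sX^n-\Phi_sP(\xi^n)\|\le C\|w^n\|.
\]
For $s=T$ the last constant can be replaced by $2C_0e^{-a_1T}$, by Proposition \ref{resid}(b) along the segment from $P(\xi^n)$ to $X^n$. Lemma \ref{coord} with $\zeta=\xi^n+cs$, together with \eqref{T}, yields \eqref{step} and \eqref{between}.

Initially $\|w^0\|\le C_1\delta$ and $d(\xi^0)\ge L-1$. Since $r_n\le Cm(d(\xi^n))$ and $\vartheta\le\frac14$, induction gives $\|w^n\|\le C\eta_0$ and the stated growth of the gaps for all $n$. By \eqref{slow}, $r_k\le C(1+n-k)m(L+n)$ for $k\le n$. Iterating \eqref{step} therefore gives $\|w^n\|\le C\eta_n$. Finally, $\dot\xi=D\pi(\Phi_tX)F(\Phi_tX)$ and $F(\Phi_tX)=P'(\xi)c+O(\eta_n)$. So \eqref{small} follows from \eqref{between}, \eqref{biorth} and Lemma \ref{coord}.
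\end{proof}

Let $B_n:=D\Phi_T(X^n)$. The sequence $\eta_n$ is not summable. The key step is that $P'(\xi^n)$ can nevertheless be corrected so that it solves the linearized equation with a summable error.

\begin{proposition}\label{almost}
There are linear maps $V_n:\Xi\to\X$ with
\[
\|V_n-P'(\xi^n)\|+\sum_{k\ge n}\|V_{k+1}-B_kV_k\|\le C\eta_n .
\]
\end{proposition}

\begin{proof}
Choose $R$, independently of $X$ and $n$, such that $|\xi^{n+1}-\xi^n|\le R$ and every site at distance more than $R$ from all the $\xi^n_i$ is quiet for $X^n$. Let $\chi_n^i$ be multiplication by the indicator of $[\xi_i^n-R,\xi_i^n+R]$. These intervals are disjoint because $L$ is large. Put $\chi_n^0=I-\sum_{i\ge1}\chi_n^i$. By Lemma \ref{quiet}, $|\chi^0_nB_nY|\le Q*|Y|$.

Define sequences $Z^{n,i}\in\X$ by
\begin{align*}
Z^{0,i}&=c_ip_i'(\xi_i^0),& Z^{n+1,i}&=\chi_n^0B_nZ^{n,i}+\chi_n^iF(X^{n+1})\qquad(1\le i\le N),\\
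Z^{0,0}&=F(X)-P'(\xi^0)c,& Z^{n+1,0}&=\chi_n^0B_nZ^{n,0}.
\end{align*}
Because \eqref{lde} is autonomous, $F(X^{n+1})=B_nF(X^n)$. Induction then gives $\sum_{i=0}^NZ^{n,i}=F(X^n)$. The bound on $\chi_n^0B_n$ and Lemma \ref{iter} give
\begin{equation}\label{Z}
\|Z^{n,0}\|\le C2^{-n}\eta_0,\qquad|Z^{n,i}|\le E(\cdot-\xi_i^n)\quad(i\ge1).
\end{equation}
Note that $2^{-n}\eta_0\le\eta_n$ by \eqref{slow}. For $i\ge1$, substituting $F(X^{n+1})=\sum_lB_nZ^{n,l}$ gives
\[
Z^{n+1,i}-B_nZ^{n,i}=\chi_n^iB_nZ^{n,0}+\sum_{l\ge1,\ l\ne i}\big(\chi_n^iB_nZ^{n,l}-\chi_n^lB_nZ^{n,i}\big).
\]
Now $|B_nZ^{n,l}|\le(G*E)(\cdot-\xi^n_l)$, and $\chi_n^i$ retains only the sites within distance $R$ of $\xi^n_i$. Hence, for an envelope $E'$,
\[
\|Z^{n+1,i}-B_nZ^{n,i}\|\le C2^{-n}\eta_0+\sum_{l\ne i}E'(\xi^n_l-\xi^n_i).
\]
Each distance $|\xi^n_l-\xi^n_i|$ is at least $L-1+n$, and grows by at least $1$ in each step. So for fixed $l$ each entry of $E'$ occurs at most once, and the sum of these errors from step $n$ on is at most $C\eta_n$.

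Next,
\[
\sum_{i\ge1}\big(Z^{n,i}-c_ip_i'(\xi^n_i)\big)=F(X^n)-P'(\xi^n)c-Z^{n,0}=O(\eta_n).
\]
By \eqref{Z} and Lemma \ref{decay}, the $i$th summand is $O(\eta_n)$ at the sites with $|j-\xi_i^n|\ge d(\xi^n)/2$. At any given site this covers all summands but at most one. Hence every summand is $O(\eta_n)$ at every site. Set $V_n\zeta=\sum_{c_i\ne0}\zeta_iZ^{n,i}/c_i$.
\end{proof}

\begin{proposition}\label{linear}
The derivatives $D(\pi\circ\Phi_{nT})(X)$ converge in norm to a limit $\Lambda(X)$, uniformly for $X\in U(\delta,L)$. Moreover, for $t\ge0$:
\begin{enumerate}
\item[(a)] $\|\Lambda(X)\|+\|D\Phi_t(X)\|\le C$;
\item[(b)] if $\Lambda(X)Y=0$, then $\|D\Phi_t(X)Y\|\le Ce^{-at}\|Y\|$;
\item[(c)] if $d(\zeta)>L$ and $\|X-P(\zeta)\|<\delta$, then $|\Lambda(X)P'(\zeta)-I|\le C\eta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Psi(\xi^n)V_n=I+O(\eta_n)$. So each $Z\in\X$ has a unique decomposition $Z=V_n\gamma+y$ with $\Psi(\xi^n)y=0$, and $|\gamma|+\|y\|\le C_2\|Z\|$. Decompose $Y^n:=D\Phi_{nT}(X)Y=V_n\gamma^n+y^n$. Then
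\[
V_{n+1}(\gamma^{n+1}-\gamma^n)+y^{n+1}=(B_nV_n-V_{n+1})\gamma^n+B_ny^n .
\]
With $\eps_n=C_2\|V_{n+1}-B_nV_n\|$, Proposition \ref{resid}(b) and \eqref{T} give
\begin{equation}\label{rec}
|\gamma^{n+1}-\gamma^n|+\|y^{n+1}\|\le\eps_n|\gamma^n|+\vartheta\|y^n\|.
\end{equation}
Thus $|\gamma^n|+\|y^n\|$ grows by at most the factor $1+\eps_n$ in each step, and is bounded by $C\|Y\|$. Inserting this in \eqref{rec} shows that $y^n\to0$, uniformly in $X$ and in $\|Y\|\le1$. Summing \eqref{rec} and absorbing the terms $\|y^k\|$ with $k>n$, we get
\begin{equation}\label{sumrec}
\sum_{k\ge n}|\gamma^{k+1}-\gamma^k|\le C\eta_n\sup_{k\ge n}|\gamma^k|+\vartheta\|y^n\|.
\end{equation}
So $\gamma^n$ converges, with the same uniformity, to a limit $\Lambda(X)Y$. By Lemma \ref{coord}, $D\pi(X^n)Y^n=\gamma^n+O(\eta_n\|Y\|)$. This proves the convergence and (a).

If the limit is zero, the left side of \eqref{sumrec} is at least $\sup_{k\ge n}|\gamma^k|$. For small $\eta_0$ it follows that $|\gamma^n|\le2\vartheta\|y^n\|$. Then \eqref{rec} gives $\|y^{n+1}\|\le2\vartheta\|y^n\|\le e^{-aT}\|y^n\|$, which proves (b).

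For (c), take $Y=P'(\zeta)\gamma=V_0\gamma+O(\eta_0|\gamma|)$. Then $|\gamma^0-\gamma|+\|y^0\|\le C\eta_0|\gamma|$, and we apply \eqref{sumrec} with $n=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\emph{The phase.} Fix $U_0=U(\delta_0,L_0)$ so that Section \ref{estimates} applies and the bound in Proposition \ref{linear}(c) is at most $\eps_0:=\nu/(8|c|)\le\frac14$. The set $U_0$ is open and connected. Fix $X_*\in U_0$ and put
\[
\rho(t):=\pi(\Phi_tX_*)-ct .
\]
By \eqref{small}, $\dot\rho\to0$. The functions $X\mapsto\pi(\Phi_{nT}X)-\pi(\Phi_{nT}X_*)$ vanish at $X_*$, and their derivatives converge uniformly. They therefore converge on $U_0$ to a $C^1$ function $\Theta$ with $D\Theta=\Lambda$. Since $\dot\xi\to c$ along every solution, we have
\[
\Theta(X)=\lim_{t\to\infty}\big(\pi(\Phi_tX)-ct-\rho(t)\big),
\]
and $\Theta(\Phi_sX)=\Theta(X)+cs$ whenever $X,\Phi_sX\in U_0$. As $w(t)\to0$, statement (iii) follows.

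The map $h:=\Theta\circ P$ satisfies $|Dh-I|\le\eps_0$ on the convex set $\{d>L_0\}$. Hence it is a $C^1$ diffeomorphism onto an open set, and $|h(\zeta)-h(\zeta')|\ge\frac12|\zeta-\zeta'|$.

\medskip\noindent\emph{Comparison of two solutions.} Let $C_3\ge1$ bound $\|P'\|$ and $\|\Lambda\|$. Put $s_0=\delta_0/(2C_3)$ and $s_1=s_0/(8C_3)$. Suppose first that $X$ and $Y$ both lie within $s_1$ of one $P(\zeta)$ with $d(\zeta)>L_0$. The first estimate in (ii) follows from Proposition \ref{linear}(a). For $0\le\sigma\le1$ and $|\gamma|\le s_0$, the point
\[
X(\sigma,\gamma):=X+\sigma(Y-X)+P'(\zeta)\gamma
\]
lies within $\delta_0$ of $P(\zeta)$. The map $\gamma\mapsto\gamma-\Theta(X(\sigma,\gamma))+\Theta(X)$ is a $\frac12$-contraction which moves $0$ by at most $s_0/4$. Its fixed point $\gamma(\sigma)$ is $C^1$ and satisfies
\[
\gamma(0)=0,\qquad|\gamma'(\sigma)|\le C\|X-Y\|,\qquad|\gamma(1)|\le2|\Theta(X)-\Theta(Y)|.
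\]
The phase is constant along the curve $X(\sigma,\gamma(\sigma))$, so the tangent of this curve lies in $\ker\Lambda$. Integrate Proposition \ref{linear}(b) along the curve, and Proposition \ref{linear}(a) along the segment from its endpoint $Y+P'(\zeta)\gamma(1)$ to $Y$. This gives the second estimate in (ii).

Now let $X$ and $Y$ lie within $\delta_1:=s_1/(16C_3^2)$ of $P(\zeta)$ and $P(\zeta')$ respectively, where $d(\zeta),d(\zeta')>L_0$. If the preceding case does not apply, then $\|X-Y\|\ge s_1/2$ and $|\zeta-\zeta'|\ge s_1/(2C_3)$. Consequently
\[
|\Theta(X)-\Theta(Y)|\ge\tfrac12|\zeta-\zeta'|-2C_3\delta_1\ge s_1/(8C_3).
\]
Both estimates then hold because the solutions stay in $\B$. So (ii) holds on $U_1:=U(\delta_1,L_0)$.

\medskip\noindent\emph{The manifold.} By \eqref{small} we can choose $\delta_2>0$ and $L_2\ge L_0$ such that the open set $\U':=\bigcup_{t\ge0}\Phi_tU(\delta_2,L_2)$ is contained in $U_1$. The smooth function
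\[
\tilde d(\xi):=-\log\sum_{i<N}e^{\xi_i-\xi_{i+1}}
\]
satisfies $d-\log N\le\tilde d\le d$. Put $\Sigma=\{\tilde d=L_2+1\}$ and $\Omega=h(\{\tilde d>L_2+1\})$.

The curve $t\mapsto h^{-1}(h(\xi)+ct)$ has velocity $(Dh)^{-1}c$, which is within $2\eps_0|c|=\nu/4$ of $c$. It can be continued in both directions as long as $d>L_0$. Along it every gap, and hence $\tilde d$, increases at rate at least $\nu/2$. So each such curve through $\{\tilde d>L_2+1\}$ meets $\Sigma$ exactly once, and transversally. Therefore $(\zeta,t)\mapsto h(\zeta)+ct$ is a $C^1$ diffeomorphism from $\Sigma\times(0,\infty)$ onto $\Omega$. Define
\[
W(h(\zeta)+ct):=\Phi_tP(\zeta),\qquad\U:=\U'\cap\Theta^{-1}(\Omega).
\]
Then $\U$ is open and forward invariant, $\Theta\circ W=\mathrm{id}$, and (i) holds. Let $L=L_2+3+\log N$. If $d(\zeta)>L$, then $\Omega$ contains the image under $h$ of the unit ball about $\zeta$, and hence the ball of radius $\frac12$ about $h(\zeta)$. Thus $U(\delta,L)\subset\U$ for $\delta=\min\{\delta_2,1/(4C_3)\}$, where we may assume $\delta_2\le\delta_0$.

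\medskip\noindent\emph{Absence of drift.} Suppose that $\sum_nr_n<\infty$ along the orbit of $X_*$. Then \eqref{step} shows that $\sum_n\|w^n\|<\infty$ and that $\rho(t)$ converges. Adding its limit to $\Theta$, and translating $\Omega$ and $W$ accordingly, we may take $\rho=0$. By Proposition \ref{resid}(a), this applies when $\sum|k|\kappa_k<\infty$. \qed

\section{Proof of Theorem \ref{drift}}\label{proofdrift}

Take $\kappa_k=C(|K_k|+|K_{-k}|)$, so that $M(R)\asymp1+\int_0^R\tau$. Put $\hat K=\sum_kK_k$ and
\[
u_l(x):=\sum_kK_k\phi_l(x+k)-\begin{cases}\hat K\omega_l,&x>0,\\ \hat K\omega_{l-1},&x\le0.\end{cases}
\]
By Lemma \ref{decay}, for $x\ne0$,
\begin{equation}\label{u}
|u_l(x)|\le Cm(|x|),\qquad|u_l'(x)|\le E(x).
\end{equation}
If $\xi_i<j\le\xi_{i+1}$, with $\xi_0=-\infty$ and $\xi_{N+1}=\infty$, then $(KP(\xi))_j=\hat K\omega_i+\sum_lu_l(j-\xi_l)$. Also $g(\hat K\omega_i)=0$. As in \cite{HW}, we use the inequality
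\begin{equation}\label{prod}
|g(z+x+y)-g(z+x)-g(z+y)+g(z)|\le C|x||y|,
\end{equation}
which holds on bounded sets because $Dg$ is locally Lipschitz.

\begin{proof}[Proof of (b)]
For pulses, Lemma \ref{decay} gives $|u_l|\le E$. By \eqref{prod} and \eqref{corr},
\[
|r(\xi)_j|\le C\sum_{i<l}|u_i(j-\xi_i)||u_l(j-\xi_l)|\le\sum_{i<l}E'(\xi_l-\xi_i).
\]
The gaps grow by at least $1$ in each step, so $\sum r_n<\infty$. The last paragraph of Section \ref{proofmain} now applies.
\end{proof}

\begin{proof}[Proof of (c)]
On each side of wave $l$ which faces another wave, $|u_l(x)|\le Ce^{-\beta|x|}$. For $\xi_i<j\le\xi_{i+1}$, \eqref{prod} gives
\[
|r(\xi)_j|\le C|u_i(j-\xi_i)||u_{i+1}(j-\xi_{i+1})|+C\sum_{l\ne i,i+1}|u_l(j-\xi_l)|\le Ce^{-\beta d(\xi)},
\]
where the product is absent if $i=0$ or $i=N$. Take $\eta_0$ so small that $\beta(\nu T-C\eta_0)\ge aT$. By Proposition \ref{orbit}, $r_n\le Ce^{-\beta d(\zeta)}e^{-anT}$. Since $\vartheta=\frac14e^{-aT}$, \eqref{step} yields
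\[
\|w^n\|+|\xi^{n+1}-\xi^n-cT|\le C\big(\|X-P(\zeta)\|+e^{-\beta d(\zeta)}\big)e^{-anT}.
\]
Put $\zeta_*=\lim(\xi^n-cnT)$, and use \eqref{between} and $|\xi^0-\zeta|\le C_1\|X-P(\zeta)\|$.
\end{proof}

\begin{proof}[Proof of (a)]
We work along the orbit of $X_*$, so that $\rho=\xi-ct$. Fix $i$ with $c_i\ne0$. For $l\ne i$ put $d_l=\xi_l-\xi_i$ and $\nu_l=c_l-c_i$. By \eqref{small}, for large $t$,
\[
\|w\|+\|r(\xi)\|+|\dot\xi-c|\le Cm(t),\qquad|d_l|\ge\tfrac78\nu t,\qquad|\dot d_l|\ge\nu/2 .
\]
In particular $E(\pm d_l(t))$ is integrable in time for every envelope $E$. Call a function \emph{negligible} if the integral of its modulus over $[R,2R]$ is $O(Rm(R)^2)=O(m(R)M(R))$. For example, $m^2$ is negligible. Write $f_1\simeq f_2$ if $f_1-f_2$ is the sum of a negligible function and a function whose improper integral converges. Since $Rm(R)^2\le2\int_{R/2}^Rm^2$, the integral of $f_1-f_2$ up to time $t$ is then $O(1+\int_1^tm^2)$, and it converges if $m\in L^2(1,\infty)$.

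\smallskip\emph{Step 1: the equation for the position.} Differentiate $\psi_i(\xi_i)w=0$ and use \eqref{adj}. This gives
\[
\psi_iP'(\xi)(\dot\xi-c)=\psi_ir+(\dot\xi_i-c_i)\psi_i'w+\psi_i\big(DF(P)-DF(p_i)\big)w+O(\|w\|^2).
\]
Here $\psi_i$ and $p_i$ are evaluated at $\xi_i$, and $P$ and $r$ at $\xi$. The functional $\psi_i(DF(P)-DF(p_i))$ has norm $O(m(d(\xi)))$: use \eqref{u} for $|j-\xi_i|\le d(\xi)/2$, and the tail of $\psi_i$ elsewhere. Solving these equations for $\dot\xi-c$ by \eqref{biorth}, we find
\begin{equation}\label{mod}
\dot\rho_i=\psi_ir+O\big(m(t)(\|w\|+\|r\|)\big).
\end{equation}
Thus $\dot\rho_i\simeq\psi_ir$.

\smallskip\emph{Step 2: the other waves act as a uniform field.} Let $\mathcal J=\{j:|j-\xi_i|\le\nu t/4\}$. The sites outside $\mathcal J$ contribute $O(m^2)$ to $\psi_ir$. For $j\in\mathcal J$,
\[
r_j=\sum_{l\ne i}\Big(Dg\big((Kp_i)_j\big)u_l(j-\xi_l)-c_lp_l'(\xi_l)_j\Big)+O(m^2).
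\]
By \eqref{corr}, the terms with $p_l'$ make an integrable contribution. By \eqref{u}, replacing $u_l(j-\xi_l)$ with $u_l(-d_l)$ changes $\psi_ir$ by at most
\[
C\sum_{|k|\le\nu t/4+1}E_k\int_{|y|\le|k|+1}E(y-d_l(t))\,dy .
\]
In this expression $|y-d_l(t)|\ge\nu t/2$. Integrating first in $t\in[R,2R]$ therefore gives at most
\[
Cm(R)\sum_{|k|\le CR}E_k(|k|+1)\le Cm(R)M(R),
\]
so the change is negligible. Restoring the sites outside $\mathcal J$ costs $O(m^2)$. Hence
\[
\dot\rho_i\simeq b_i(\xi_i)\sum_{l\ne i}u_l(-d_l),\qquad b_i(s):=\sum_j\psi_i(s)_jDg\big((Kp_i(s))_j\big).
\]

\smallskip\emph{Step 3: averaging.} The function $b_i$ is continuous and $1$-periodic, with mean $\mu_i$. Let $\tilde b_i$ be a periodic primitive of $b_i-\mu_i$. Then $\tilde b_i(\xi_i)u_l(-d_l)\to0$, and
\[
\frac{d}{dt}\big[\tilde b_i(\xi_i)u_l(-d_l)\big]=c_i\big(b_i(\xi_i)-\mu_i\big)u_l(-d_l)+O\big(m^2+E(-d_l)\big).
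\]
So $\dot\rho_i\simeq\mu_i\sum_{l\neq i}u_l(-d_l)$. For a constant sequence $v$, \eqref{adj} gives $b_i(s)\hat Kv=-c_i\frac{d}{ds}(\psi_i(s)v)$, and $\psi_i(s)v$ is periodic. Hence $\mu_i\hat K=0$, and
\[
\mu_iu_l(-d_l)=\mu_i\sum_kK_k\big(\phi_l(k-d_l)-\phi_l(-d_l)\big)=\mu_i\int_\R H(d_l+z)\phi_l'(z)\,dz .
\]

\smallskip\emph{Step 4: only the jump of $\phi_l$ matters.} We claim that
\begin{equation}\label{H}
\int_R^{2R}|H(d_l(t)+z)-H(d_l(t))|\,dt\le Cm(R)\min\{|z|,R\}.
\end{equation}
Since $|H(y)|\le\tau(|y|)$ and $\tau$ is nonincreasing, the left side is always at most $CM(R)$. This proves \eqref{H} for $|z|>\nu R/4$. For smaller $z$, the integrand is at most the sum of $|K_k|$ over the $k$ between $d_l$ and $d_l+z$. Each such $k$ has $|k|\ge\nu R/2$, and occurs for a time at most $4|z|/\nu$. This proves \eqref{H} in the remaining case.

Integrating \eqref{H} against $|\phi_l'(z)|\le E(z)$ gives $O(m(R)M(R))$. Using also $|H(d_l)(\dot d_l-\nu_l)|\le Cm^2$, we conclude that
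\[
\dot\rho_i\simeq\mu_i\sum_{l\ne i}\frac{\dot d_l}{\nu_l}\,H(d_l)\,(\omega_l-\omega_{l-1}).
\]

\smallskip\emph{Step 5: integration.} A primitive of $\dot d_lH(d_l)/\nu_l$ is $\nu_l^{-1}\int_0^{d_l(t)}H$. The corresponding factor in \eqref{rho0} is $\nu_l^{-1}\int_0^{\nu_lt}H$. They differ by at most
\[
Cm(t)|d_l(t)-\nu_lt|\le Cm(t)+C\int_1^tm(t)m(s)\,ds .
\]
This is $O(1+\int_1^tm^2)$. If $m\in L^2(1,\infty)$, it tends to zero by dominated convergence. Finally, Hardy's inequality gives $\int_1^tm^2\le C(1+\int_0^t\tau^2)$. This proves the estimate in (a). If $\tau\in L^2$, then $\rho-\rho^0$ converges, and we absorb its limit into $\Theta$.
\end{proof}

\section{Proofs of Propositions \ref{weighted} and \ref{sharp}}\label{proofex}

\begin{proof}[Proof of Proposition \ref{weighted}]
Fix $0<a<\lambda$, and put $\|Y\|_s=\sup_j(1+e^{b(j-s)})|Y_j|$. The weighted hypothesis and shift-periodicity give functionals $\hat\psi(s)$ with $|\hat\psi(s)Y|\le C\|Y\|_s$ and
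\begin{equation}\label{wfloq}
\|D\Phi_t(p_1(s))Y-p_1'(s+c_1t)\hat\psi(s)Y\|_{s+c_1t}\le Ce^{-at}\|Y\|_s .
\end{equation}
Take $s=0$ and $Y=S^jY^0$ with $Y^0$ finitely supported, evaluate at site $j$, and let $j\to+\infty$. The values of a bounded functional on the unit vectors of $\ell^\infty$ are summable, so $\hat\psi(0)S^jY^0=o(e^{bj})$. The rank-one term therefore tends to zero. With $\Gamma_t(k)=D\Phi_t(0)_{0k}$, Lemma \ref{local} gives the first of the estimates
\[
\sum_k|\Gamma_t(k)|e^{-b(k+c_1t)}\le Ce^{-at},\qquad\sum_k|\Gamma_t(k)|e^{b(k+c_2t)}\le Ce^{-at}.
\]
The second follows in the same way from $\phi_2$. Since $c_1<c_2$, for every $k$ one of the two weights is at least $1$. Hence $\|D\Phi_t(0)\|\le Ce^{-at}$ on $\X$.

For $Y\in\X$, Duhamel's formula reads
\[
D\Phi_t(p_1(0))Y=D\Phi_t(0)Y+\int_0^tD\Phi_{t-s}(p_1(c_1s))Z(s)\,ds,
\]
where $Z(s)=\big(DF(p_1(c_1s))-DF(0)\big)D\Phi_s(0)Y$. Since $Dg$ is locally Lipschitz and $\|Kp_1(s)\|_s\le C$, we have $\|Z(s)\|_{c_1s}\le Ce^{-as}\|Y\|$. By \eqref{wfloq},
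\[
D\Phi_t(p_1(0))Y=p_1'(c_1t)\int_0^\infty\hat\psi(c_1s)Z(s)\,ds+O\big((1+t)e^{-at}\|Y\|\big).
\]
So the powers of $A_1$ converge on $\X$, at this rate, to a rank-one projection. As $a<\lambda$ was arbitrary, (H2) holds for $A_1$. The proof for $A_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
\emph{Existence.} Yagisita \cite{Y} proved the following. For every Borel probability measure $\mathfrak m$ on $\R$, and every smooth bistable $f$ with $f'(\alpha)>0$ at its middle zero, the equation $u_t=\mathfrak m*u-u+f(u)$ has a monotone traveling wave connecting $0$ and $1$. After rescaling time we apply this with $\mathfrak m$ proportional to $\sum J_k\delta_k$.

Suppose that the speed is zero. Restricting the profile to a suitable coset of $\Z$, and reflecting if necessary, gives an equilibrium $u$ of \eqref{nag} which is nondecreasing from $0$ to $1$. Put $v_j=u_{j+1}-u_j\ge0$, so that $\sum v_j=1$. Subtract the equations at $j+1$ and $j$, multiply by $v_j$, and sum. This gives
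\[
J_1\sum_j(v_{j+1}-v_j)^2\le\max_{[0,1]}|f'|\sum_jv_j^2\le\max_{[0,1]}|f'|.
\]
Together with $\sum v_j=1$, it shows that $\sup v_j\to0$ as $J_1\to\infty$, uniformly in the other $J_k$. On the other hand, for $k>0$,
\[
u_{j+k}+u_{j-k}-2u_j=\sum_{l=0}^{k-1}(v_{j+l}-v_{j-1-l}),\qquad\sum_j(v_{j+l}-v_{j-1-l})(v_j+v_{j-1})=0.
\]
Hence $\sum_jf(u_j)(v_j+v_{j-1})=0$. For large $J_1$ this is impossible, because the sum approximates $2\int_0^1f>0$. So the speed $c_*$ is nonzero, and the profile is $C^1$. Reflect it so that it decreases. Multiplying the profile equation by $\phi'$ and integrating gives $c_*\int(\phi')^2=\int_0^1f$, so $c_*>0$.

\smallskip\emph{Spectral stability.} Let $p(s)=\phi(\cdot-s)$, let $A$ be the operator in (H2), and put $z=p'(0)\ge0$. Since $J\ge0$ and $J_1>0$, the linearized flow has strictly positive entries for positive times. Hence $p'(s)>0$ at every site. Also $Az=z$, and $z_j\to0$ as $|j|\to\infty$.

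Choose $\gamma>0$ with $f'(0),f'(1)<-\gamma$. Let $A_0$ be obtained from $A$ by replacing $f'(p_j)$ with $\min\{f'(p_j),-\gamma\}$ in the variational equation. Then $\|A_0\|\le\sigma:=e^{-\gamma/c_*}<1$. During one period only finitely many coefficients are changed, and at those sites $p'$ is bounded below. So Duhamel's formula shows that $A-A_0$ is compact and that $(A-A_0)\one\le Cz$. Consequently
\[
A^n\one\le\sigma^n\one+C'z .
\]
Thus $A$ is power bounded, and its spectrum outside the disc of radius $\sigma$ consists of isolated eigenvalues of finite multiplicity. Moreover, $0\le v\le Av$ implies $v\le C'\|v\|z$.

Let $v$ be an eigenvector whose eigenvalue has modulus one. Then $|v|\le A|v|$, so there is a least $s$ with $|v|\le sz$. Suppose that $|v|\ne sz$. Then $sz-|v|\ge A(sz-|v|)>0$ at every site. The sequence $v^\eps=(|v|-(s-\eps)z)_+$ satisfies $v^\eps\le Av^\eps$ and $v^\eps\le\eps z$, and it vanishes on any given finite set when $\eps$ is small. Hence $\|v^\eps\|=o(\eps)$ and $|v|\le(s-\eps+o(\eps))z$, which contradicts the choice of $s$. So $|v|=sz$ and $|Av|=A|v|$. Strict positivity of the entries now forces $v\in\mathbb Cz$. Power boundedness excludes a Jordan block, and (H2) follows. By \eqref{floq}, the adjoint solution satisfies $\psi(s)\ge0$.

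\smallskip\emph{Part (a).} If the first moment is finite, Theorem \ref{main} gives the required solutions. Otherwise, write \eqref{nag} in the form \eqref{conv} with $K_k=(\delta_{k0},J_k)^{\mathsf T}$ and $J_0=0$. With $\mu=\int_0^1\sum_j\psi(s)_j\,ds>0$, formula \eqref{rho0} becomes
\[
\rho_2^0(t)=-\rho_1^0(t)=-\frac{\mu}{2c_*}\sum_{k>0}J_k\min\{k,2c_*t\}.
\]
The modulus of this expression is comparable to $\int_0^t\tau\to\infty$, and $\int_0^t\tau^2=o(\int_0^t\tau)$. Theorem \ref{drift}(a) gives the stated asymptotics. A solution converging to $P(\theta+ct)$ would enter $\U$. Theorem \ref{main}(iii) and Lemma \ref{coord} would then make $\rho$ bounded, so there is no such solution.

\smallskip\emph{Part (b).} The speeds are $c_*$ and $2c_*$. At either wave the linearization is block diagonal. One block is the linearization at the scalar front, up to a change of time scale. The other is a positive multiple of $\Delta$ plus a uniformly negative potential. So (H2) holds, and $\psi_2=(0,\psi)$. The derivative of $g$ with respect to its long-range argument vanishes on both waves. Hence $\mu_iH(y)=0$ for $|y|>1$, and $\rho^0$ is bounded.

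With $u=\phi(\cdot-\xi_1)$ and $v=\phi(\cdot-\xi_2)$, the residual is
\[
r(\xi)_j=\Big(0,\ v_j(1-v_j)\Big(\sum_{k\neq0}|k|^{-1-s}u_{j+k}\Big)^2\Big)\ge0 .
\]
Let $d=\xi_2-\xi_1$ be large. For $|j-\xi_2|\le d/2$ the inner sum is comparable to $d^{-s}$. At the other sites $v_j(1-v_j)\le C/d\le Cd^{-2s}$, by Lemma \ref{decay} for the nearest-neighbor equation. Since $\psi\ge0$ and $0<\phi<1$, it follows that $\|r\|\le Cd^{-2s}$ and $\psi_2r\asymp d^{-2s}$. By \eqref{step} and \eqref{between}, $\|w(t)\|\le Ct^{-2s}$. Then \eqref{mod} gives $\dot\rho_2\asymp t^{-2s}\asymp\tau(t)^2$ for large $t$, and integration completes the proof.
\end{proof}

\end{document}
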